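\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\va}{\mathsf{a}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\vc}{\mathsf{c}}
\newcommand{\vt}{\mathsf{t}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vy}{\mathsf{y}}
\newcommand{\vS}{\mathsf{S}}
\newcommand{\vE}{\mathsf{E}}
\newcommand{\inc}[1]{\mathbf{inc}(#1)}
\newcommand{\dec}[1]{\mathbf{dec}(#1)}
\newcommand{\test}[1]{\mathbf{test}(#1)}
\newcommand{\lp}{\mathbf{loop}~}
\newcommand{\orr}{~\mathbf{or}~}
\newcommand{\mul}{\mathbf{mul}}
\newcommand{\chk}{\mathbf{check}}
\newcommand{\simu}{\mathbf{sim}}
\newcommand{\step}{\mathbf{step}}
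\newcommand{\Ack}{\mathbf{Ack}}
\newcommand{\nxt}{\operatorname{next}}
\newenvironment{program}[1]
  {\begin{quote}$#1~=$\begin{algorithmic}[1]}
  {\end{algorithmic}\end{quote}}

\title{A Short Proof that the Reachability Problem\\ for Petri Nets is Not Primitive Recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Leroux's theorem that reachability for Petri nets, presented as checking programs, is Ackermann-hard, and $\FF_d$-hard with $2d+4$ counters for every $d\geq 3$. One gadget, made of four simple loops, both produces the Ackermannian bound and simulates a Minsky machine. No amplifier is needed. Unrolling one loop lowers the dimension to $2d+3$.
\end{abstract}

\section{Introduction}

A checking program is a non-deterministic program that increments and decrements non-negative counters, and that may compare them with zero only when it stops. Its dimension is its number of counters. Deciding whether such a program has an execution is another form of the reachability problem for Petri nets, or for vector addition systems with states~\cite{HP79}.

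\medskip

The problem is decidable by the work of Mayr~\cite{Mayr84}, later revisited by Kosaraju~\cite{Kos82} and Lambert~\cite{Lam92}. Leroux and Schmitz~\cite{LS19} placed it in the Ackermannian class $\FF_\omega$ of the hierarchy of~\cite{Sch16}. In dimension $d\geq 3$ it belongs to $\FF_d$~\cite{FYZ24}.

\medskip

On the side of lower bounds, Lipton's exponential space bound~\cite{Lip76} was raised to $\FF_3$-hardness by Czerwi\'nski, Lasota, Lazi\'c, Leroux and Mazowiecki~\cite{CLLLM19}. In 2021, Czerwi\'nski and Orlikowski~\cite{CO21} and Leroux~\cite{Ler21} independently obtained $\FF_\omega$-hardness. Their constructions give $\FF_d$-hardness in dimensions $6d$ and $4d+5$ respectively. The dimension was lowered to $3d+2$ by Lasota~\cite{Las22}, to $2d+4$ by Leroux~\cite{LerArxiv}, and to $2d+3$ by Czerwi\'nski, Jecker, Lasota, Leroux and Orlikowski~\cite{CJLLO23}. This last bound is the best one we know for general $d$ (see~\cite{BCG26} for a recent account). For $d=3$, dimension $8$ is enough~\cite{CO22}.

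\medskip

\textbf{Contributions}.
We give a simpler proof of the results of~\cite{LerArxiv}, namely $\FF_d$-hardness in dimension $2d+4$ and $\FF_\omega$-hardness. Apart from basic facts about the classes, it relies only on the simulation of Turing machines by two-counter machines.

The simplest earlier proofs we know are those of~\cite{Las22} and~\cite{CJLLO23}, and only the second one reaches the required dimension. Both use \emph{amplifiers}, programs that turn a triple of counters certifying a number $B$ into a triple certifying exactly $F(B)$. They build a first amplifier, lift it from level to level, and use the last triple to eliminate the tests of a Minsky machine. In~\cite{CJLLO23} the lifting needs a strengthened notion of amplifier, and the resulting $2d+7$ counters are then reduced by reuse and unrolling. The proof of~\cite{LerArxiv} has no lifting, but it combines preamplifiers, a test gadget, four kinds of bounded loops, and an evaluation program in which three such loops are nested.

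Three observations remove this machinery.
\begin{itemize}
\item The bound need not be computed exactly. It is enough that no execution cheats and that some execution is long. We can thus replace the evaluation of $F_d$ by a rule that moves numbers and never copies them.
\item This rule is implemented, uniformly at all levels, by one exact multiplication of a counter by a constant fraction. Such a multiplication takes four simple loops.
\item Exact multiplications also suffice to run a Minsky machine. The simulation therefore needs no further counter and no second mechanism for detecting errors.
\end{itemize}
The resulting program has $2d+4$ counters as it is written.

\medskip

Several ingredients are borrowed. Certifying tests by a ratio between counters is due to~\cite{CLLLM19}, and using it for a bounded number of tests on unbounded values is due to~\cite{Las22}. The triples $(A,B,A(4^B-1))$, the quadrupling of a sum by four loops, and the division of $A$ as $B$ grows are taken from~\cite{CJLLO23}. That paper is the closest to this one, and our gadget is a variant of its zero test. Iterating a rule on vectors in a single loop, under an invariant in which the error of highest index prevails, is the plan of~\cite{LerArxiv}, which builds on~\cite{Schn10}. Our rule is a variant of the usual stack evaluation of the Ackermann function. Storing two counters as exponents of one number goes back to Minsky~\cite{Min67}, and exact multiplications appear in other lower bounds, for instance in~\cite{CO22,BCG26}. What we add is the reduction of the whole proof to one gadget.

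\medskip

\textbf{Outline}.
Section~\ref{sec:fast} presents the rule $\nxt$ and Section~\ref{sec:programs} defines programs. The gadget is analysed in Section~\ref{sec:mul}. It is used in Section~\ref{sec:sim} to simulate two-counter programs and in Section~\ref{sec:next} to implement $\nxt$. The two parts are joined in Section~\ref{sec:ack}, and the lower bounds are derived in Section~\ref{sec:complexity}.

\section{Fast Growing Functions}\label{sec:fast}

Let $F_0(n)=n+1$, $F_{j+1}(n)=F_j^{n+1}(n)$ and $F_\omega(n)=F_{n+1}(n)$, where exponents denote iteration. The value $F_j(n)$ is larger than $n$, and it is non-decreasing in both $j$ and $n$. In particular $F_j^n(0)\geq n$, and so
\begin{equation}\label{eq:fast}
F_j^k(0)\geq F_{j+1}(n)\qquad\text{whenever }k\geq 2n+1.
\end{equation}

Until Section~\ref{sec:complexity} we fix $d\geq 2$. Vectors $v\in\N^{d+1}$ are indexed from $0$ to $d$. The \emph{level} of $v$ is the least $i\geq 1$ such that $v[i]>0$. When it exists, $\nxt(v)$ is obtained by decrementing entry $i$, moving the content of entry $0$ to entry $i-1$, and adding $2$ to entry $i-1$:
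\begin{align*}
\nxt(m,k+1,\ldots)&=(m+2,k,\ldots) &&\text{at level }1,\\
\nxt(m,0,\ldots,0,k+1,\ldots)&=(0,\ldots,0,m+2,k,\ldots) &&\text{at level }i\geq 2.
\end{align*}

\begin{lemma}\label{lem:fast}
For every $n\in\N$ there are $\ell\in\N$ and $K\geq F_d(n)$ such that
\[\nxt^\ell(0,\ldots,0,2n+1)=(0,K,0,\ldots,0).\]
\end{lemma}
\begin{proof}
We claim that if $v$ has level $i$ and $v[0]\geq 2m$, then iterating $\nxt$ from $v$ leads to a vector $w$ with $w[0]\geq 2F_{i-1}(m)$, with $w[i]=v[i]-1$, and equal to $v$ elsewhere. For $i=1$ take $w=\nxt(v)$. For $i\geq 2$, the vector $\nxt(v)$ has level $i-1$, and its entry $i-1$ is some $k\geq 2m+2$. Applying the claim $k$ times at level $i-1$ empties this entry and raises entry $0$ to at least $2F_{i-2}^k(0)$. This is at least $2F_{i-1}(m)$ by~\eqref{eq:fast}, so the claim follows by induction.

Applied $2n+1$ times, the claim leads from $(0,\ldots,0,2n+1)$ to a vector $(m,0,\ldots,0)$ with $m\geq 2F_{d-1}^{2n+1}(0)\geq 2F_d(n)$. Consider the vector produced by the last application of $\nxt$ at a level $i\geq 2$. Its entry $0$ is zero and all later applications are at level $1$. It is therefore $(0,m/2,0,\ldots,0)$.
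\end{proof}

\section{Programs}\label{sec:programs}

We use the model of~\cite{LerArxiv}. A \emph{configuration} $\rho$ gives a value in $\N$ to every counter. We write $\rho(e)$ for the value of an expression $e$ over the counters, and $0$ for the configuration in which all counters are zero. There are three \emph{commands} on a counter $\vc$. The command $\inc{\vc}$ adds one to it, $\dec{\vc}$ subtracts one and requires $\vc>0$, and $\test{\vc}$ changes nothing and requires $\vc=0$.

A \emph{program} $M$ is a regular expression over commands, where concatenation, union and star are written $M_1;M_2$, $M_1\orr M_2$ and $\lp M_0$. An \emph{execution} of $M$ from $\alpha$ is a word of this expression whose commands can be applied in turn from $\alpha$. We write $\alpha\xrightarrow{M}\beta$ if some execution from $\alpha$ ends in $\beta$. A \emph{checking program} is a program without tests followed by a sequence of tests. The \emph{reachability problem} asks whether a given program has an execution from $0$.

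\medskip

We write $M^{(n)}$ for $n$ consecutive copies of $M$. For formal sums of counters $u$ and $w$, the program $[u\to w]$ decrements the counters of $u$ and then increments those of $w$, with multiplicities. For example $[\vx+\vy\to 2\vt]$ is $\dec{\vx};\dec{\vy};\inc{\vt};\inc{\vt}$.

\section{Exact Multiplications}\label{sec:mul}

The whole construction uses the $2d+4$ counters $\vx,\vt,\vy_0,\ldots,\vy_d,\vc_0,\ldots,\vc_d$. For $0\leq i\leq d$ we define the sum $\vS_i$ and the \emph{excess} $\vE_i$ by
\[
\vS_i=\vx+\vt+\sum_{j<i}\vy_j,\qquad\qquad
\vE_i=(\vS_i+\vy_i)-4^{\vc_i}\,\vS_i .
\]
Intuitively, $\vy_i$ is a reservoir from which $\vS_i$ is fed. The excess is zero when this reservoir holds just what is needed to quadruple $\vS_i$ another $\vc_i$ times. Note that $\vy_i=0$ implies $\vE_i\leq 0$, and that $\vc_i=0$ implies $\vE_i=\vy_i$.

\medskip

Our gadget is the following program, where $1\leq i\leq d$ and $1\leq p\leq 4q$.
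\begin{program}{\mul_i(p,q)}
\State $\lp[\vx+\vy_i\to 2\vt]$
\State $\lp[\vy_0+\vy_i\to 2\vx]$
\State $\lp[\vx+\vy_i\to 2\vy_{i-1}]$
\State $\lp[2q\,\vt+2q\,\vy_i\to p\,\vx+(4q-p)\,\vy_{i-1}]$
\State $\dec{\vc_i}$
\end{program}
An execution of $\mul_i(p,q)$ is \emph{exact} if it ends with the value of $\vE_i$ it started with. The first two loops can at most double $\vS_i$, and so can the last two. An exact execution has to achieve both doublings, and this forces it to multiply $\vx$ by $p/q$.

\begin{lemma}\label{lem:mulF}
If $\alpha\xrightarrow{\mul_i(p,q)}\beta$, then $\beta(\vE_i)\geq\alpha(\vE_i)$, and $\beta(\vE_j)=\alpha(\vE_j)$ for all $j>i$. If the execution is exact, then moreover:
\begin{itemize}
\item $\alpha$ satisfies $\vS_i=\vx+\vy_0$, $\beta$ satisfies $\vS_i=\vx+\vy_{i-1}$, and $\beta(\vS_i)=4\alpha(\vS_i)$;
\item $\alpha(\vx)=qk$ and $\beta(\vx)=pk$ for some $k\in\N$.
\end{itemize}
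\end{lemma}
\begin{proof}
Every line preserves $\vS_i+\vy_i$, and no line uses $\vy_j$ or $\vc_j$ with $j>i$. So $\vE_j$ is preserved for $j>i$, and
\[\beta(\vE_i)-\alpha(\vE_i)=4^{\beta(\vc_i)}\bigl(4\alpha(\vS_i)-\beta(\vS_i)\bigr).\]
Call $\vx,\vy_0,\vx,\vt$ the respective \emph{sources} of the four loops. Each loop increases $\vS_i$ by the amount it removes from its source. Line~1 does not use the source of line~2, and line~3 does not use the source of line~4. Hence the configuration $\rho$ reached after line~2 satisfies
\[
\rho(\vS_i)\leq\alpha(\vS_i+\vx+\vy_0)\leq 2\alpha(\vS_i),\qquad
\beta(\vS_i)\leq\rho(\vS_i+\vx+\vt)\leq 2\rho(\vS_i).
\]
This proves $\beta(\vE_i)\geq\alpha(\vE_i)$.

In an exact execution these four inequalities are equalities. So $\alpha$ satisfies $\vS_i=\vx+\vy_0$ and every loop empties its source. Let $r=\alpha(\vx)$ and $s=\alpha(\vy_0)$. After line~2 we have $\vt=2r$ and $\vx=2s$, and after line~3 we have $\vt=2r$ and $\vy_{i-1}=4s$. In both cases the other counters of $\vS_i$ are zero. Line~4 is then iterated $k$ times with $2qk=2r$. It ends with $\vx=pk$ and $\vS_i=\vx+\vy_{i-1}$.
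\end{proof}

\begin{lemma}\label{lem:mulE}
If $\alpha$ satisfies $\vS_i=\vx+\vy_0$, $\vE_i=0$ and $\vc_i>0$, and if $q$ divides $\alpha(\vx)$, then $\mul_i(p,q)$ has an exact execution from $\alpha$.
\end{lemma}
\begin{proof}
Let $r=\alpha(\vx)$ and $s=\alpha(\vy_0)$, and iterate the loops $r$, $s$, $2s$ and $r/q$ times. This moves $3(r+s)$ units from $\vy_i$ to $\vS_i$, and so it quadruples $\vS_i$. These units are available because $\alpha(\vy_i)=(4^{\alpha(\vc_i)}-1)(r+s)$.
\end{proof}

\section{Simulating Two-Counter Programs}\label{sec:sim}

Let $M$ be a program, with tests, over two counters $\va$ and $\vb$. A number $r$ \emph{encodes} a configuration $\gamma$ of $M$ if $r=4^{\gamma(\va)}3^{\gamma(\vb)}k$ for some $k\equiv 1\pmod 6$. In that case:
\begin{equation}\label{eq:code}
\begin{aligned}
\gamma(\va)>0&\iff 4\mid r, &\qquad \gamma(\va)=0&\iff r\equiv 1\pmod 2,\\
\gamma(\vb)>0&\iff 3\mid r, &\qquad \gamma(\vb)=0&\iff r\equiv 1\pmod 3.
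\end{aligned}
\end{equation}
We keep such a number in $\vx$. Congruences are tested by the program
\[\chk(q)~=~[\vx\to\vy_0];~\mul_1(q,q);~[\vy_0\to\vx].\]
Its two transfers do not change $\vE_1$. By Lemma~\ref{lem:mulF}, an execution of $\chk(q)$ whose multiplication is exact starts with $\vx\equiv 1\pmod q$ and restores the value of $\vx$.

Let $M'$ be obtained from $M$ by replacing each command with the corresponding \emph{block}:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\inc{\va}\mapsto\mul_1(4,1), & \dec{\va}\mapsto\mul_1(1,4), & \test{\va}\mapsto\chk(2),\\[2pt]
\inc{\vb}\mapsto\mul_1(3,1), & \dec{\vb}\mapsto\mul_1(1,3), & \test{\vb}\mapsto\chk(3).
\end{array}
\]
The following program has no test, and it uses only $\vx,\vt,\vy_0,\vy_1$ and $\vc_1$:
\[\simu(M)~=~\chk(6);~M';~\lp\mul_1(1,1).\]

\begin{lemma}\label{lem:simF}
If $\alpha\xrightarrow{\simu(M)}\beta$ with $\alpha(\vE_1)\geq 0$ and $\beta(\vy_1)=0$, then $M$ has an execution from $0$.
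\end{lemma}
\begin{proof}
We have $\beta(\vE_1)\leq 0\leq\alpha(\vE_1)$, and no multiplication or transfer decreases $\vE_1$. So all multiplications are exact. After $\chk(6)$ the value of $\vx$ thus encodes $0$. Suppose that a block of $M'$ starts with $\vx$ encoding $\gamma$. By Lemma~\ref{lem:mulF} and~\eqref{eq:code}, the corresponding command can be applied to $\gamma$, and after the block $\vx$ encodes the result. The sequence of blocks therefore spells an execution of $M$ from $0$.
\end{proof}

\begin{lemma}\label{lem:simE}
Let $\alpha$ satisfy $\vx=1$ and $\vt=\vE_1=0$. If $M$ has an execution from $0$ of length less than $\alpha(\vc_1)$, then $\alpha\xrightarrow{\simu(M)}\beta$ for some $\beta$ with $\beta(\vy_1)=0$.
\end{lemma}
\begin{proof}
Run $\chk(6)$, then the blocks of the given execution, and then the last loop until $\vc_1=0$, using only exact multiplications. These preserve $\vt=\vE_1=0$, and $\vx$ encodes the successive configurations of $M$. Lemma~\ref{lem:mulE} provides each multiplication in turn, since the divisibility condition holds by~\eqref{eq:code}, and $\vc_1>0$ holds by the bound on the length. The first transfer of $\chk(q)$ is possible because encodings are positive. The second one is possible because the multiplication preserves $\vx$ and quadruples the positive sum $\vx+\vy_0$. At the end $\vc_1=0$, and so $\vy_1=\vE_1=0$.
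\end{proof}

\section{Implementing \texorpdfstring{$\nxt$}{next}}\label{sec:next}

It remains to make $\vc_1$ large while guaranteeing $\vE_1\geq 0$. To do so we apply $\nxt$ to $(\vc_0,\ldots,\vc_d)$, using the following program at level $i\in\{1,\ldots,d\}$.
\begin{program}{\step_i}
\State $\mul_i(1,4)$
\State $\lp[\vc_0\to\vc_{i-1}]$
\State $\inc{\vc_{i-1}}^{(2)}$
\end{program}
Intuitively, $\nxt$ adds one to the sum of the exponents $\vc_j$, and dividing $\vx$ by $4$ compensates for it. Lines~2 and~3 modify only $\vc_0$ and $\vc_{i-1}$, so they do not affect $\vE_i,\ldots,\vE_d$. The next lemma describes the other excesses.

\begin{lemma}\label{lem:step}
Let $\alpha\xrightarrow{\step_i}\beta$ with an exact multiplication, and assume that $\alpha(\vc_j)=0$ for $0<j<i$. Then $\beta(\vc_{i-1})\leq\alpha(\vc_0)+2$, and in case of equality $\beta(\vE_j)=0$ for all $j<i-1$. Moreover
\begin{equation}\label{eq:step}
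\beta(\vE_{i-1})=4\alpha(\vE_0)+\bigl(4^{\alpha(\vc_0)+2}-4^{\beta(\vc_{i-1})}\bigr)\,\beta(\vx).
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:mulF} gives $\alpha(\vS_0)=\alpha(\vx)=4\beta(\vx)$, $\beta(\vS_{i-1})=\beta(\vx)$ and $\beta(\vS_i)=4\alpha(\vx+\vy_0)$. So
\[
\beta(\vE_{i-1})=4\alpha(\vx+\vy_0)-4^{\beta(\vc_{i-1})}\beta(\vx),\qquad
4\alpha(\vE_0)=4\alpha(\vx+\vy_0)-4^{\alpha(\vc_0)+2}\beta(\vx),
\]
and~\eqref{eq:step} follows. If $i=1$ then $\beta(\vc_0)=\alpha(\vc_0)+2$ and we are done. If $i\geq 2$ then $\beta(\vc_0+\vc_{i-1})=\alpha(\vc_0)+2$, which gives the inequality. In case of equality $\beta(\vc_0)=0$. Then for all $j<i-1$ the configuration $\beta$ satisfies $\vc_j=\vy_j=0$, and hence $\vE_j=0$.
\end{proof}

Borrowing a word from~\cite{LerArxiv}, we call a configuration \emph{conform} if for every $j$ with $\vE_j<0$ there is some $k>j$ with $\vE_k>0$. Thus, in a conform configuration and for every $i$:
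\begin{equation}\label{eq:conform}
\text{if $\vE_j\leq 0$ for all $j>i$, then $\vE_j\geq 0$ for all $j\geq i$.}
\end{equation}

\begin{lemma}\label{lem:stepF}
If $\alpha$ is conform and $\alpha\xrightarrow{\step_i}\beta$, then $\beta$ is conform.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mulF} we have $\alpha(\vE_j)\leq\beta(\vE_j)$ for all $j\geq i$. So $\beta$ meets the conformity condition at these indices, and it is conform as soon as $\beta(\vE_j)>0$ for some $j\geq i$. We may therefore assume that $\alpha(\vE_j)\leq\beta(\vE_j)\leq 0$ for all $j\geq i$. By~\eqref{eq:conform} all these numbers are zero, and in particular the multiplication is exact.

Lemma~\ref{lem:mulF} now gives $\alpha(\vy_j)=0$, hence $\alpha(\vE_j)\leq 0$, for $0<j<i$. By~\eqref{eq:conform} again, these excesses are zero and $\alpha(\vE_0)\geq 0$.

If $\beta(\vx)=0$ then $\beta(\vS_{i-1})=0$. In that case $\beta(\vE_j)=\beta(\vy_j)\geq 0$ for all $j<i$, and $\beta$ is conform. Otherwise $\alpha(\vx)>0$, so for $0<j<i$ the equalities $\alpha(\vy_j)=\alpha(\vE_j)=0$ force $\alpha(\vc_j)=0$. Lemma~\ref{lem:step} applies, and both terms on the right of~\eqref{eq:step} are non-negative. Either $\beta(\vE_{i-1})>0$, or both terms vanish, in which case $\beta(\vc_{i-1})=\alpha(\vc_0)+2$ and every excess of $\beta$ is zero. In both cases $\beta$ is conform.
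\end{proof}

For $r\in\N$ and $v\in\N^{d+1}$, let $\langle r,v\rangle$ be the configuration in which $\vx=r$, $\vt=0$, $(\vc_0,\ldots,\vc_d)=v$, and every excess is zero. The last condition reads $\vy_j=(4^{\vc_j}-1)\vS_j$, which determines $\vy_0,\ldots,\vy_d$ one after the other.

\begin{lemma}\label{lem:stepE}
If $v$ has level $i$, then $\langle 4r,v\rangle\xrightarrow{\step_i}\langle r,\nxt(v)\rangle$ for every $r\in\N$.
\end{lemma}
\begin{proof}
In $\langle 4r,v\rangle$ we have $\vc_j=0$, hence $\vy_j=0$, for $0<j<i$. So Lemma~\ref{lem:mulE} provides an exact execution of line~1. We then iterate line~2 exactly $v[0]$ times and execute line~3. The result satisfies $\vx=r$, $\vt=0$ and $(\vc_0,\ldots,\vc_d)=\nxt(v)$. Its excesses $\vE_j$ are zero, by Lemma~\ref{lem:mulF} for $j\geq i$ and by Lemma~\ref{lem:step} for $j<i$.
\end{proof}

\section{Ackermannian Simulations}\label{sec:ack}

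Given $n\in\N$ and a two-counter program $M$, we put $N=2n+1$ and consider the following checking program. Its dimension is $2d+4$, and it can be written down in time polynomial in $d$, $4^N$ and the size of $M$.
\begin{program}{\Ack_{d,n}(M)}
\State $\inc{\vc_d}^{(N)}$
\State $\lp\bigl(\inc{\vx};\inc{\vy_d}^{(4^N-1)}\bigr)$
\State $\lp(\step_1\orr\cdots\orr\step_d)$
\State $\simu(M)$
\State $\test{\vy_1};\ldots;\test{\vy_d}$
\end{program}

\begin{lemma}\label{lem:ack}
If $\Ack_{d,n}(M)$ has an execution from $0$, then so has $M$. If $M$ has an execution from $0$ of length less than $F_d(n)$, then $\Ack_{d,n}(M)$ has an execution from $0$.
\end{lemma}
\begin{proof}
Lines~1 and~2 lead from $0$ precisely to the configurations $\langle r,(0,\ldots,0,N)\rangle$ with $r\in\N$, and these are conform.

Consider an execution of $\Ack_{d,n}(M)$ from $0$, and let $\alpha$ be the configuration reached after line~3. It is conform by Lemma~\ref{lem:stepF}. The counters $\vy_2,\ldots,\vy_d$ are tested at line~5 and are not used at line~4, so they are zero in $\alpha$. Hence $\alpha(\vE_j)\leq 0$ for all $j>1$, and $\alpha(\vE_1)\geq 0$ by~\eqref{eq:conform}. Since $\vy_1$ is tested as well, Lemma~\ref{lem:simF} gives an execution of $M$.

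For the second statement, take $\ell$ and $K\geq F_d(n)$ from Lemma~\ref{lem:fast}, and iterate line~2 exactly $4^\ell$ times. By Lemma~\ref{lem:stepE}, line~3 can then reach $\langle 1,(0,K,0,\ldots,0)\rangle$, in which $\vy_2=\cdots=\vy_d=0$. By Lemma~\ref{lem:simE}, line~4 can empty $\vy_1$. All the tests of line~5 then succeed.
\end{proof}

\begin{remark}\label{rem:unroll}
As in~\cite{LerArxiv,CJLLO23}, the top counter can be stored in the control. Replace line~3 by $(\step_d;\lp(\step_1\orr\cdots\orr\step_{d-1}))^{(N)}$. This creates no new execution. It keeps the one built above, whose line~3 starts with $\step_d$ and uses it exactly $N$ times. The commands on $\vc_d$ can no longer block, so they can be deleted. Hence Lemma~\ref{lem:ack} also holds for a program of dimension $2d+3$.
\end{remark}

\section{Hardness Beyond Elementary}\label{sec:complexity}

We recall the classes of~\cite{Sch16}. For $d\geq 3$, let $\mathcal{R}_d$ be the set of functions computable in time bounded by some fixed iterate of $F_{d-1}$, and let $\mathcal{R}_\omega$ be the union of these sets. They are closed under composition. The set $\mathcal{R}_3$ consists of the elementary functions, and $\mathcal{R}_\omega$ of the primitive recursive ones. For $3\leq\kappa\leq\omega$, a language is in $\FF_\kappa$ if some Turing machine decides it in time $F_\kappa(g(|w|))$ on inputs $w$, with $g\in\mathcal{R}_\kappa$. Hardness for $\FF_\kappa$ refers to many-one reductions in $\mathcal{R}_\kappa$. By the time hierarchy theorem, an $\FF_3$-hard problem is not elementary and an $\FF_\omega$-hard problem is not primitive recursive.

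\medskip

Two-counter machines simulate Turing machines with an elementary slowdown~\cite{Min67,FMR68}, and Kleene's construction turns their control graphs into regular expressions at exponential cost. We use this in the following form. For every Turing machine $T$ there are a constant $h$ and an elementary map $w\mapsto M_w$ to two-counter programs such that:
\begin{itemize}
\item if $M_w$ has an execution from $0$, then $T$ accepts $w$;
\item if $T$ accepts $w$ within $s\geq|w|$ steps, then $M_w$ has an execution from $0$ of length less than $F_2^h(s)$.
\end{itemize}
For $d\geq 3$ we have $F_d(k+1)=F_{d-1}^{k+2}(k+1)\geq F_2(F_d(k))$, and therefore $F_d(k+h)\geq F_2^h(F_d(k))$. So if $d\geq 3$, $k\geq|w|$, and $T$ halts on $w$ within $F_d(k)$ steps, Lemma~\ref{lem:ack} yields
\begin{equation}\label{eq:red}
T\text{ accepts }w\iff\Ack_{d,k+h}(M_w)\text{ has an execution from }0.
\end{equation}

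\begin{theorem}\label{thm:fixed}
For every $d\geq 3$, reachability for checking programs of dimension $2d+4$ is $\FF_d$-hard. In particular it is not elementary in dimension $10$.
\end{theorem}
\begin{proof}
Let $T$ decide a language in time $F_d(g(|w|))$ with $g\in\mathcal{R}_d$. Then~\eqref{eq:red} holds with $k=g(|w|)+|w|$, and the map $w\mapsto\Ack_{d,k+h}(M_w)$ is in $\mathcal{R}_d$.
\end{proof}

By Remark~\ref{rem:unroll}, the same proof gives the dimension $2d+3$ of~\cite{CJLLO23}.

\begin{theorem}\label{thm:main}
Reachability for checking programs is $\FF_\omega$-hard, and so it is not primitive recursive.
\end{theorem}
\begin{proof}
Let $T$ decide a language in time $F_\omega(g(|w|))$ with $g$ primitive recursive. Put $k=g(|w|)+|w|+2$ and $d=k+1$. Then $d\geq 3$ and $F_\omega(g(|w|))\leq F_d(k)$, so~\eqref{eq:red} holds. The map $w\mapsto\Ack_{d,k+h}(M_w)$ is primitive recursive.
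\end{proof}

With the upper bound of~\cite{LS19}, the problem is $\FF_\omega$-complete.

\section{Conclusion}

The Ackermannian lower bound follows from one gadget and one invariant, with no loss in the dimension. Each level of the hierarchy still costs two counters: $\vc_i$ limits the number of multiplications at level $i$, and $\vy_i$ certifies that they are exact. We do not know whether a single counter can play both roles. That would bring the lower bound within an additive constant of the upper bound of~\cite{FYZ24}.

\begin{thebibliography}{99}

\bibitem{BCG26}
C.~Bizi\`ere, W.~Czerwi\'nski, R.~Guttenberg, J.~Leroux, V.~Michielini, {\L}.~Orlikowski, A.~Puch, and H.~Sinclair-Banks.
Reachability in VASS extended with integer counters.
In \emph{LICS 2026}. arXiv:2603.05221.

\bibitem{CJLLO23}
W.~Czerwi\'nski, I.~Jecker, S.~Lasota, J.~Leroux, and {\L}.~Orlikowski.
New lower bounds for reachability in vector addition systems.
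In \emph{FSTTCS 2023}. arXiv:2310.09008.

\bibitem{CLLLM19}
W.~Czerwi\'nski, S.~Lasota, R.~Lazi\'c, J.~Leroux, and F.~Mazowiecki.
The reachability problem for Petri nets is not elementary.
In \emph{STOC 2019}, pages 24--33.

\bibitem{CO21}
W.~Czerwi\'nski and {\L}.~Orlikowski.
Reachability in vector addition systems is Ackermann-complete.
In \emph{FOCS 2021}. arXiv:2104.13866.

\bibitem{CO22}
W.~Czerwi\'nski and {\L}.~Orlikowski.
Lower bounds for the reachability problem in fixed dimensional VASSes.
In \emph{LICS 2022}. arXiv:2203.04243.

\bibitem{FMR68}
P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg.
Counter machines and counter languages.
\emph{Mathematical Systems Theory}, 2:265--283, 1968.

\bibitem{FYZ24}
Y.~Fu, Q.~Yang, and Y.~Zheng.
Improved algorithm for reachability in $d$-VASS.
In \emph{ICALP 2024}. arXiv:2404.14781.

\bibitem{HP79}
J.~E. Hopcroft and J.-J. Pansiot.
On the reachability problem for 5-dimensional vector addition systems.
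\emph{Theoretical Computer Science}, 8:135--159, 1979.

\bibitem{Kos82}
S.~R. Kosaraju.
Decidability of reachability in vector addition systems.
In \emph{STOC 1982}, pages 267--281.

\bibitem{Lam92}
J.-L. Lambert.
A structure to decide reachability in Petri nets.
\emph{Theoretical Computer Science}, 99(1):79--104, 1992.

\bibitem{Las22}
S.~Lasota.
Improved Ackermannian lower bound for the Petri nets reachability problem.
In \emph{STACS 2022}. arXiv:2105.08551.

\bibitem{Ler21}
J.~Leroux.
The reachability problem for Petri nets is not primitive recursive.
In \emph{FOCS 2021}.

\bibitem{LerArxiv}
J.~Leroux.
The reachability problem for Petri nets is not primitive recursive.
arXiv:2104.12695, revised version with dimension $2d+4$.

\bibitem{LS19}
J.~Leroux and S.~Schmitz.
Reachability in vector addition systems is primitive-recursive in fixed dimension.
In \emph{LICS 2019}, pages 1--13.

\bibitem{Lip76}
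R.~J. Lipton.
The reachability problem requires exponential space.
Technical Report 62, Yale University, 1976.

\bibitem{Mayr84}
E.~W. Mayr.
An algorithm for the general Petri net reachability problem.
\emph{SIAM Journal on Computing}, 13(3):441--460, 1984.

\bibitem{Min67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}, Chapter~14.
Prentice-Hall, 1967.

\bibitem{Sch16}
S.~Schmitz.
Complexity hierarchies beyond Elementary.
\emph{ACM Transactions on Computation Theory}, 8(1):3:1--3:36, 2016.

\bibitem{Schn10}
Ph.~Schnoebelen.
Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets.
In \emph{MFCS 2010}, pages 616--628.

\end{thebibliography}

\end{document}
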